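\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lean}{\textsc{lean-consensus}}
\newcommand{\alg}{\textsc{ticket-consensus}}
\newcommand{\reg}[1]{\mathsf{#1}}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{Deterministic Consensus in Constant Time\\ with Noisy Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy scheduling model of Aspnes, an adversary fixes the timing of a shared-memory system, and each operation is then delayed by independent random noise. Aspnes showed that $n$ processes can reach consensus deterministically in this model with $O(\log n)$ expected operations each, and left open whether $O(1)$ is possible. We show that it is. A single deterministic algorithm, which uses read/write registers and knows nothing about $n$ or the noise, finishes in a constant expected number of operations per process. The bound holds for every noise distribution that the model allows, including those with infinite mean, and for every rate of random halting failures. The proof rests on showing that a schedule in which some process runs far ahead also leaves enough stragglers behind it to carry out many small tasks in parallel.
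\end{abstract}

\section{Introduction}

Deterministic processes that communicate through read/write registers cannot solve consensus if an adversary controls the schedule and may stop one of them \cite{FLP,LA}. The executions that witness this are delicately timed, so one may ask how much of the difficulty survives when the adversary's timing is imprecise. Aspnes \cite{A02} formalized the question with the \emph{noisy scheduling} model, where a random delay is added to every operation. He proved that a very simple algorithm, \lean, then takes $O(\log n)$ expected operations per process, for any non-constant noise distribution and despite random crashes. He also proved this bound tight for \lean, and raised the possibility that another algorithm might finish in $O(1)$ time.

We know of no later improvement for deterministic algorithms. If processes may flip coins, algorithms designed for an oblivious adversary can be used. The best bound we know for binary consensus from registers is then $O(\log\log n)$ expected operations \cite{A15}. Bounds of $O(\log^* n)$ are known for consensus from max registers \cite{AE19} and for the weaker test-and-set problem \cite{GW}. These algorithms need no assumption on timing, but none is known to become constant-time in the presence of noise.

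We give a deterministic algorithm, \alg, that takes $O(1)$ expected operations per process (Theorem~\ref{thm:main}). This is optimal, and it requires no hypothesis on the schedule, the noise or the failures beyond those of \cite{A02}. As in that paper, the constant depends on the noise distribution and on the bound on the adversary's delays. The algorithm itself has no parameters.

To see the obstacle, suppose that the noise is zero with probability $1/2$. Some of the $n$ processes then take about $\log n$ steps with no noise at all, and the adversary can schedule these steps in as little time as it likes. So we cannot wait for slow processes by counting steps, as timing-based algorithms do \cite{AAT,FLMS}, because any fixed timeout expires at once at some process. If the noise is also unbounded, late writes keep arriving at any register that many processes have decided to write.

Two observations get around this. First, the adversary can count on having a fast process, but it cannot count on the speed of that process's partner. Whether the partner has performed a certain write is therefore a usable coin. We use it in a \emph{sieve} that shrinks the set of competitors exponentially. Second, if some process is likely to have taken $\Lambda$ steps, then other processes are likely to be passing through each of the earlier step numbers. By assigning a task to each step number, we get about $\Lambda$ tasks done in constant time. After two sieves only $O(\log\Lambda)$ competitors remain, so there are enough tasks to compare all pairs and leave one leader.

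Several components are borrowed. Splitters are due to Lamport \cite{Lamport} and to Moir and Anderson \cite{MA}. The choice between reading and writing in the sieve comes from the sifter of Alistarh and Aspnes \cite{AA}, with the partner in place of a local coin. The levels of our election use the handshake of Alistarh and Ellen's obstruction-free leader election \cite{AE26}. Obtaining progress from an eventual leader is the approach of \cite{CHT,FLMS}, and comparing all pairs is the usual way to find a minimum on a concurrent-write PRAM \cite{SV}. Finally, \lean\ itself is run by the few processes that our algorithm selects.

Sections~\ref{sec:problem} and~\ref{sec:model} define the problem and the model. Section~\ref{sec:alg} gives the algorithm, Section~\ref{sec:safety} shows that it is safe under every schedule, and Section~\ref{sec:term} bounds its cost. The speed comes at a price: unlike \lean, our algorithm uses process identifiers and registers wider than one bit, and its constants are very large. We return to these points in Section~\ref{sec:concl}.

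\section{The Consensus Problem}
\label{sec:problem}

Each of $n$ processes has an input bit and must decide on a bit. We require:
\begin{itemize}
\item \emph{Agreement.} No two processes decide differently.
\item \emph{Validity.} If the inputs are all equal, no process decides the other value.
\item \emph{Termination.} With probability 1, every process that does not crash decides.
\end{itemize}
The cost to a process is the number of shared-memory operations it performs before it decides or crashes.

\section{Model}
\label{sec:model}

Processes have distinct identifiers and communicate through an unbounded supply of atomic multi-writer registers. Registers are initially $0$ (or \emph{empty}) unless we say otherwise.

\subsection{Noisy Scheduling}

We use the model of \cite{A02}. Before the execution, the adversary chooses the $n$ active processes, their inputs and starting times, and a number $\Delta_{pj}\in[0,M]$ for each process $p$ and each $j\ge1$. It also chooses distributions $F_{\rm read}$ and $F_{\rm write}$ on $[0,\infty)$, neither concentrated on a point. The $j$-th operation of $p$ follows the previous one (or the start of $p$) after time $\Delta_{pj}+X_{pj}$. The $X_{pj}$ are independent, each drawn from the distribution for the type of its operation. Before each operation a process crashes independently with probability $h$, which may depend on $n$. The adversary's choices must give probability zero to simultaneous operations.

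All constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, depend only on $F_{\rm read}$, $F_{\rm write}$ and $M$ unless stated otherwise. Bounds with a parameter $k$ are claimed for $k$ larger than a constant.

\subsection{Steps and Threads}

Our algorithm precedes each read by a dummy write and each write by a dummy read. We call the pair a \emph{step}, and it takes effect at its second operation. The \emph{delay} before a step is then $\Delta+X$, where $X$ has the distribution $F=F_{\rm read}*F_{\rm write}$ whatever the step does. So the times of all steps can be sampled in advance, independently for different processes. From now on $M$ and $h$ refer to steps. A crash is an infinite delay, and it occurs when that delay begins. The noise is \emph{bounded} or \emph{unbounded} according to the support of $F$.

Each process runs a fixed number of threads in rotation, and an idle thread takes dummy steps. A single thread again sees a noisy schedule, with $F$ replaced by a convolution power and with $M$ and $h$ larger by a constant factor. (Its first step may come after fewer delays than the others, which affects only constants.)

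A delay that begins at or after a stopping time is independent of the past, and we call it \emph{fresh}. In particular, suppose that distinct processes are singled out one after another, each at one of its own steps, by a rule that looks only at the past. Then their subsequent sequences of noise terms and crashes are independent.

Write $\E[e^{-X}]=e^{-\gamma}$, so that $\gamma>0$. By Markov's inequality,
\begin{equation}
\label{eq:fast}
\Pr[\text{$j$ fresh delays sum to at most $t$}]\le e^{t-\gamma j}.
\end{equation}
With unbounded noise, a process that has been silent for a bounded time is still likely to move soon.

\begin{lemma}
\label{lem:move}
Let the noise be unbounded. For all $t$ and $j$ there are $t'$ and $h_0>0$ such that the following holds for $h\le h_0$. Given the times of its steps up to time $t$, a process that started in $[0,t]$ takes $j$ more steps by time $t'$ with probability at least $1/2$.
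\end{lemma}
\begin{proof}
Let $\eta=\Pr[X>t]>0$ and $h_0=\eta/(4j)$, and choose $u$ with $\Pr[M+X>u]\le\eta/(4j)$. All we know about the current delay is that it exceeds some value that is at most $t$, an event of probability at least $\eta$. So it exceeds $u$ with conditional probability at most $1/(2j)$. The same bound holds for each later delay. Take $t'=t+ju$.
\end{proof}

\subsection{Known Results}

We use two results of Aspnes, in their failure-free forms. The numbering is that of the arXiv version.

\begin{theorem}[{\cite[Corollary 11]{A02}}]
\label{thm:race}
Let at most $m$ processes, with arbitrary starting times and no failures, execute rounds consisting of a fixed number of steps. There is $L=O(\log(m+1))$ such that, with probability at least $1/2$, for some $r<L$ some process finishes round $r+1$ before any other finishes round $r$.
\end{theorem}

\begin{theorem}[{\cite[Lemmas 3 and 4, Theorem 12]{A02}}]
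\label{thm:lean}
The deterministic algorithm \lean\ uses four operations per round and satisfies agreement and validity under every schedule. Suppose that at most $m$ processes run it without failures, from a reachable state whose largest round number is $r$. Then, except with probability $e^{-k}$, they all decide by round $r+O(k\log(m+1))$.
\end{theorem}

\section{The \alg\ Algorithm}
\label{sec:alg}

We need two standard objects. A \emph{gate} is a bit. A process tries it by reading it. If it reads $0$, it is \emph{admitted} and then \emph{closes} the gate by writing $1$. Otherwise it is turned away.

In a \emph{splitter}, a process writes its identifier to a register and reads a bit. It loses if the bit is set. Otherwise it sets the bit, rereads the register, and wins if it finds its own identifier. At most one process wins, and a process that finishes before any other begins is a winner \cite{Lamport,MA}. We pad each splitter to exactly four steps.

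\subsection{Tickets}

The algorithm issues \emph{tickets}, at most one of each \emph{rank} $i\ge1$. A process that receives the ticket of rank $i$ waits for $i^2$ steps and then becomes a \emph{runner}, if it is not one already. Waits for different tickets run concurrently.

The runners execute one shared instance of \lean\ on their own inputs, and a runner writes the result to a register $D$. Every process keeps reading $D$, and decides and stops when it finds a value there. The rest of the algorithm serves only to issue tickets of small rank quickly.

\subsection{Elections}

An \emph{election} has \emph{players} and \emph{helpers}. Players have distinct names and an \emph{eligibility test}, consisting of one read, which we specify in each application. Each \emph{level} $r\ge1$ has a splitter $S_r$ and bits $\reg{open}[r]$, $\reg{claim}[r]$ and $\reg{flag}[r]$. Initially $\reg{open}[1]=1$. The player named $i$ does the following for $c=1,2,\ldots$.
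\begin{enumerate}
\item Make a request by writing $c$ to $\reg{req}[i]$. Read $\reg{hint}[i,c]$ until it contains a level $r$.
\item Test eligibility, and quit if the test fails. Otherwise run $S_r$.
\item On winning $S_r$, set $\reg{claim}[r]$ and read $\reg{flag}[r]$. If it is $0$, stop: the player is \emph{elected}. Otherwise set $\reg{open}[r+1]$.
\item On losing $S_r$, set $\reg{flag}[r]$ and read $\reg{claim}[r]$. If it is $0$, set $\reg{open}[r+1]$. Otherwise read $\reg{open}[r+1]$ until it is $1$.
\end{enumerate}
Hints come from the helpers. To perform $\mathrm{serve}(i,r)$, a helper reads a value $c$ from $\reg{req}[i]$, then reads $\reg{open}[r+1]$, and then reads $\reg{open}[r]$. If the last two values are $0$ and $1$, it writes $r$ to $\reg{hint}[i,c]$.

The open levels always form an initial segment, and we call the largest the \emph{top}. Every hint is an open level that is at least the top at the time of the request. Since each request has its own register, a late write cannot spoil this property. In particular, the levels played by any one player strictly increase.

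Helpers execute \emph{tasks} numbered $1,2,\ldots$, each padded to the same constant length. Every helper has two threads. The first executes tasks $1,2,3,\ldots$ in order. The second executes task $1$, then tasks $1,2$, then tasks $1,\ldots,4$, and so on, doubling each time. A \emph{block} is the sequence of steps in which a helper executes one task in each thread.

\subsection{Sieves}

A \emph{sieve} lets some of the processes that enter it leave with names. A process $p$ does the following.
\begin{enumerate}
\item Run a splitter $Q_0$. On winning, leave with name $0$.
\item Read a register $W$. If it contains an identifier $q$, become a \emph{source}: write $p$ to $\reg{box}[q]$, then set $\reg{done}[p]$, and do nothing more in the sieve.
\item Otherwise write $p$ to $W$, and read $\reg{box}[p]$ until it contains an identifier $\sigma(p)$. Try the sieve's gate. If admitted, become a \emph{contender}; otherwise do nothing more in the sieve.
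\item As a contender, make \emph{attempts} $j=1,2,\ldots$, each padded to six steps. In attempt $j$, read $\reg{done}[\sigma(p)]$. If it is $1$, set a bit $Y_j$. Otherwise read $Y_j$, and if it is $0$ run a splitter $Q_j$. On winning $Q_j$, leave with name $j$.
\end{enumerate}
Names are distinct, and a name is at most the number of steps its owner took in the sieve. No source is a contender. Since a source writes to only one box, distinct contenders $p$ have distinct sources $\sigma(p)$.

\subsection{Issuing Tickets}

Every process takes part in three mechanisms at once. All objects in them have separate registers.

\paragraph*{The splitter race.} A process runs splitters $Z_1,Z_2,\ldots$ until it wins one. The winner of $Z_i$ receives ticket $2i$.

\paragraph*{The last-writer election.} A process reads a register $\reg{last}$. If it is empty, the process writes its identifier there and becomes a player, with its identifier as its name. It is eligible as long as $\reg{last}$ holds its identifier. All processes are helpers from the start. Task $r$ reads $\reg{last}$ and, if it finds an identifier $i$, performs $\mathrm{serve}(i,r)$. The elected player receives ticket $1$.

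\paragraph*{The lanes.} A process tries gates $G_1,G_2,\ldots$ until it is admitted by some $G_\ell$. It enters \emph{lane} $\ell$ with its write to $G_\ell$. Each lane has two sieves, a final gate, and an election, and all of its members are helpers in this election from the time they enter.

In a further thread, a member runs the first sieve. If it leaves the first, it runs the second, and if it leaves the second, it tries the final gate. If admitted, it becomes a player under its name $i$ from the second sieve. It is eligible as long as a bit $\reg{dead}[i]$ is $0$.

The tasks of a lane correspond to pairs $(i,j)$ with $i\ge0$ and $j\ge1$, numbered in order of $\max(i,j)$. Task $(i,j)$ performs $\mathrm{serve}(i,j)$. Then, if $i<j$ and $\reg{req}[i]\ne0$, it sets $\reg{dead}[j]$. The elected player receives ticket $2\ell+1$.

\medskip
The last-writer election will handle bounded noise. With unbounded noise, the lanes handle large populations and the splitter race handles small ones.

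\section{Agreement and Validity}
\label{sec:safety}

\begin{lemma}
\label{lem:safe}
Under every schedule, \alg\ satisfies agreement and validity, and it issues at most one ticket of each rank.
\end{lemma}
\begin{proof}
Every decision is an output of the one instance of \lean, so Theorem~\ref{thm:lean} gives agreement and validity.

For the tickets, we must show that an election elects at most one player. A player elected at level $r$ sets $\reg{claim}[r]$ before it reads $0$ from $\reg{flag}[r]$. Every loser at level $r$ sets the flag after that read, and so sees the claim. Hence level $r+1$ is never opened. It follows that all elected players are elected at the same level, where only one wins the splitter.
\end{proof}

\section{Termination with Noisy Scheduling}
\label{sec:term}

No process stops before $D$ is written, and afterwards each process stops within $O(1)$ steps. We may therefore analyze the system in which processes never stop, and count steps until $D$ is written. We first show how helpers bring an election to an end. We then show that a lane issues its ticket in constant time with constant probability. Finally we amplify this probability and bound the work of the runners.

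\subsection{Ending an Election}

Fix a time $t$ and a player $q$, named $i$, and let $R$ be the top level at time $t$. A \emph{sweep} is a time interval within which $\mathrm{serve}(i,r)$ is performed from beginning to end for every $r\le R+1$. A \emph{push} is an interval with two properties. First, $q$ takes twenty steps as a player during it, or is elected. Second, any claim on level $R$ made before it begins is \emph{settled} when it ends, meaning that the claimant has been elected or level $R+1$ is open.

\begin{lemma}
\label{lem:elect}
Suppose that $q$ never fails its eligibility test, and that every test by another player after time $t$ fails. If ten pushes and ten sweeps occur alternately after time $t$, then some player is elected by the end of the last one.
\end{lemma}
\begin{proof}
The other players play only levels that were open at time $t$. If $q$ plays level $R+1$, it is therefore alone there and is elected. So the top is $R$ or $R+1$ throughout.

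A request made after time $t$ receives a level of at least $R$, and the next request receives $R+1$. Thus $q$ needs at most three iterations, counting the one in progress. A push takes $q$ from the end of one wait to the beginning of the next. It waits at most three times for a hint. Such a wait is ended by any full sweep during which the top does not change, and the top changes at most once. It waits at most once for a level to open, namely for level $R+1$, and that wait is ended by the next full push. Ten alternations cover all of these.
\end{proof}

The next lemma supplies the sweeps. It concerns only the timing of the helpers. Its constants may also depend on $t_1$.

\begin{lemma}
\label{lem:help}
Let the first helper start at time $0$, and fix $t_1>0$. There is a non-random integer $\Lambda\ge0$, depending on the adversary's choices, such that the following hold for $0<\epsilon<1/2$.
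\begin{enumerate}
\item[(a)] Except with probability $\epsilon$, no helper completes more than $\Lambda+O(\log(1/\epsilon))$ blocks by time $t_1$.
\item[(b)] Let $A\ge0$ and $t\ge t_1$, and put $s=A+t+\log(1/\epsilon)$. There are $t'$ and $h_0=\Omega(1/s)$, not depending on $\Lambda$ or on the starting times and delays, with this property for $h\le h_0$. Except with probability $\epsilon$, either the first helper crashes by time $t'$, or every task numbered at most $\Lambda+A$ is executed from beginning to end within $[t,t']$. If the noise is bounded, then $t'=O(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu_j$ be the expected number of helpers that have started and completed at least $j$ blocks by time $t_1$. Then $\mu_0\ge1$. By (\ref{eq:fast}) there is a constant $d$ such that $d$ blocks take time at most $t_1$ with probability at most $1/2$. Hence $\mu_{j+d}\le\mu_j/2$ for all $j$. Let $\Lambda$ be the largest $j$ with $\mu_j\ge1$. Then
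\[
\mu_{\Lambda+1+id}<2^{-i}\quad(i\ge0),
\qquad
\mu_j\ge2^{\lfloor(\Lambda-j)/d\rfloor}\quad(0\le j\le\Lambda).
\]
The first inequality gives (a).

For (b), let $b$ be a sufficiently large constant multiple of $s$, rounded up. By (\ref{eq:fast}), $b-1$ blocks take more than time $t$ with probability at least $1-\epsilon/4$. Choose $t'$ so that, in the absence of crashes, $8b$ blocks take at most time $t'-t_1$ with probability at least $1-\epsilon/4$. For bounded noise, $t'=O(s)$ suffices. Choose $h_0=\Omega(1/b)$ so that a helper survives $b$ blocks with probability at least $3/4$.

Consider a task $\rho$ with $b\le\rho\le\Lambda+A$, and a helper that has completed $\rho-b$ blocks by time $t_1$. With probability at least $1/2$, the $b-1$ blocks that follow these take more than time $t$, and the $b$ blocks that follow them take at most time $t'-t_1$. In that case its first thread executes task $\rho$ within $[t,t']$. Helpers are independent, so the probability that none does this is at most $\exp(-\mu_{\rho-b}/2)$. The sum of these probabilities over $\rho$ is at most
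\[
\sum_{x\ge b-A}\exp\bigl(-2^{\lfloor x/d\rfloor-1}\bigr)\le\epsilon/2 .
\]

The tasks below $b$ are left to the first helper. Except with probability $\epsilon/2$, it completes fewer than $b$ blocks by time $t$, and by time $t'$ it has either crashed or completed $8b$ blocks. Its second thread executes all tasks below $b$ in blocks $b+1,\ldots,8b$.
\end{proof}

\subsection{Existence of a Winner in a Lane}

In this subsection the noise is unbounded.

\begin{lemma}
\label{lem:sieve}
There are constants $T,\delta,h_0>0$ such that the following holds for $h\le h_0$. If processes enter a sieve at arbitrary fixed times, the first at time $0$, then with probability at least $\delta$ some process leaves by time $T$.
\end{lemma}
\begin{proof}
Modify the sieve so that winners of $Q_j$, for $j\ge1$, keep making attempts. This changes nothing before the first process leaves. In the modified sieve, the delays before the writes to $\reg{done}$ have no effect on who the sources and contenders are, on the map $\sigma$, or on the times of the contenders' steps. We leave these delays unexposed until the end. Below, $T_0<T_1<\cdots<T_5$ are constants, and each event that we require has conditional probability bounded below by a positive constant.

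Choose $T_0$ so that six steps take at most time $T_0$ with probability at least $1/2$. Require this of the first process. If no second process enters by time $T_0$, the first wins $Q_0$ and we are done. Otherwise, require a second process to have a first delay longer than $T_0$ and to take six steps by time $T_1$. This is possible because the noise is unbounded. Unless one of the two wins $Q_0$, the register $W$ is nonempty by time $T_0$. The second process therefore reads some identifier $q$ from it, and writes to $\reg{box}[q]$ by time $T_1$.

Using Lemma~\ref{lem:move}, require $q$ to take three more steps by time $T_2$. The gate is then closed by time $T_2$. So there is at least one contender, and the source of every contender wrote to its box during $[0,T_2]$.

Choose $u$ so that a delay is at most $u$ with probability at least $1/2$, and put $T_3=T_2+u$. Let $j$ be the first attempt that no contender has begun by time $T_3$. Pick a contender that has begun attempt $j-1$, or any contender if $j=1$. Using Lemma~\ref{lem:move}, require it to take eight more steps by time $T_4$. Then $Y_j$ is accessed by time $T_4$. Let $p$ be the first process to access it. The following delays of $p$ are fresh, and we require $p$ to take its next four steps by time $T_5$.

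Now condition on all delays except those before the writes to $\reg{done}$. This determines $p$, and also the second process $p'$ to access $Y_j$, if there is one. The sources $\sigma(p)$ and $\sigma(p')$ are distinct. Require the unexposed delay of $\sigma(p)$ to exceed $T_5$, and that of $\sigma(p')$ to be at most $u$.

Then $p$ finds its source not done, reads $0$ from $Y_j$, and runs $Q_j$. Process $p'$ begins attempt $j$ after time $T_3$, finds its source done, and sets $Y_j$. No later process reads $0$ from $Y_j$. So $p$ is alone in $Q_j$ and wins it by time $T_5$.
\end{proof}

\begin{lemma}
\label{lem:lane}
There are constants $T,\delta,h_0>0$ such that the following holds for $h\le h_0$. If processes enter a lane at arbitrary fixed times, the first at time $0$, then with probability at least $\delta$ the lane issues its ticket by time $T$.
\end{lemma}
\begin{proof}
The execution of the first sieve does not depend on the delays that a process suffers after leaving it. Conditioned on that execution, the second sieve therefore has fixed entry times and fresh delays. Apply Lemma~\ref{lem:sieve} to both sieves, and require the first process to leave the second to take two more steps in constant time. We obtain constants $t_1$ and $\delta_1>0$ such that the final gate is closed by time $t_1$ with probability at least $\delta_1$.

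In that case the set of players is fixed by time $t_1$. Let $q$ be the player with the smallest name, and call this name $i$. Only players write to $\reg{req}$, so $\reg{dead}[i]$ is never set. Put $\epsilon=2^{-26}\delta_1$, and take $\Lambda$ from Lemma~\ref{lem:help}. We will choose constant times $t_2,t_3,\ldots$ in order, and choose $h_0$ last. None of them depends on $\Lambda$.

We first bound the names. By Lemma~\ref{lem:help}(a), except with probability $\epsilon$, every name issued by the first sieve by time $t_1$ is $O(\Lambda+1)$. So only $O(\Lambda+1)$ processes have entered the second sieve by then. For any constant $t$, inequality (\ref{eq:fast}) and a union bound give:
\begin{quote}
$(*)$ Except with probability $\epsilon$, each of the first $O(\Lambda+1)$ processes to enter the second sieve takes $O(\log(\Lambda+2))$ steps between its entry and time $t$.
\end{quote}
With $t=t_1$, this shows that all players have names $O(\log(\Lambda+2))$.

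Using Lemma~\ref{lem:move}, require $q$ to have made its first request by time $t_2$. The tasks $(i,j)$, for $j$ the name of another player, have numbers $O(\log^2(\Lambda+2))$. This is at most $\Lambda+A$ for a constant $A$. By Lemma~\ref{lem:help}(b), these tasks are all executed within an interval $[t_2,t_3]$. After time $t_3$, every test by a player other than $q$ fails.

Next apply $(*)$ with $t=t_3$. Each request opens at most one level, so the top level $R$ at time $t_3$ is $O(\log^2(\Lambda+2))$. The tasks $(i,r)$ with $r\le R+1$ thus have numbers $O(\log^4(\Lambda+2))$, which is at most $\Lambda+A'$ for a constant $A'$.

Now lay out twenty consecutive intervals after $t_3$. For each odd interval, use Lemma~\ref{lem:move} to require twenty steps of $q$, and two steps of the claimant of level $R$ if there is one when the interval begins. This has conditional probability at least $1/4$, and it makes the interval a push. Choose each even interval by Lemma~\ref{lem:help}(b), so that it is a sweep. Lemma~\ref{lem:elect} then gives an elected player.

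The closing of the gate and the requirements made with Lemma~\ref{lem:move} hold together with probability at least $\delta_1\cdot\frac12\cdot4^{-10}=2^{-21}\delta_1$. Beyond these, we have excluded fifteen events of probability at most $\epsilon$ each. One comes from Lemma~\ref{lem:help}(a), two from $(*)$, and eleven from Lemma~\ref{lem:help}(b). The last is a crash of the first helper before the end of the final interval, which is this unlikely once $h_0$ is small. So $\delta=2^{-22}\delta_1$ works.
\end{proof}

\subsection{Tickets and Runners}

We next show that many tickets of small rank are issued, whether the population is large or small.

\begin{lemma}
\label{lem:large}
Let the noise be unbounded. There are constants $C_0,h_0>0$ such that the following holds for $h\le h_0$. If at least $e^{C_0k}$ processes have started by time $t$, then, except with probability $e^{-\Omega(k)}$, at least $k$ of the first $C_0k$ lanes issue their tickets by time $t+C_0k$.
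\end{lemma}
\begin{proof}
A process \emph{reaches} $G_1$ when it starts, and reaches $G_{\ell+1}$ when it is turned away from $G_\ell$. Choose $u$ so that two steps take at most time $u$ with probability at least $1/2$. Choose $u'>u$ and $\eta>0$ so that a delay lies in $(u,u']$ with probability at least $4\eta$.

Suppose that $m\ge2$ processes reach $G_\ell$ by some time $s$. Their arrival times depend only on steps at earlier gates, so we may condition on these times and treat the following delays as fresh. Let $s'$ be the time by which the earlier half have arrived. Except with probability $e^{-\Omega(m)}$, one process of the earlier half takes two steps by time $s'+u$, and at least $\eta m$ of the later half have their next delay in $(u,u']$. The gate is then closed by time $s'+u$, so lane $\ell$ has a member. The $\eta m$ delayed processes are turned away, and they reach $G_{\ell+1}$ by time $s+u'$.

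Let $J=\lceil2k/\delta\rceil$, with $\delta$ from Lemma~\ref{lem:lane}. Take $C_0$ large enough that $\eta^Je^{C_0k}\ge k$, and apply the previous paragraph $J$ times. Except with probability $e^{-\Omega(k)}$, each of the first $J$ lanes has a member by time $t+Ju'$.

Finally, condition on all steps at the gates $G_\ell$. The lanes have disjoint sets of members and disjoint registers, so they are now independent. Lemma~\ref{lem:lane} and a Chernoff bound complete the proof.
\end{proof}

\begin{lemma}
\label{lem:small}
Suppose that there are at most $e^{C_0k}$ processes and that $h\le k^{-2}$. There is $R_0=O(k^2)$ for which the following holds except with probability $e^{-\Omega(k)}$. By the time any process has lost all of $Z_1,\ldots,Z_{R_0}$, at least $k$ processes have each won one of them.
\end{lemma}
\begin{proof}
Regard each splitter as a round, and group the rounds into $8k$ phases of length $L=O(k)$, with $L$ from Theorem~\ref{thm:race}. At each phase, condition on all delays belonging to earlier phases. These determine the set $U$ of processes that have neither won nor crashed.

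Suppose that $U$ is nonempty. With probability at least $1/2$, the noise would let some $x\in U$ finish a splitter of this phase before any other member of $U$ begins it. Crashes are independent of the noise, so $x$ also survives the phase with probability at least $1/2$. Then $x$ wins this splitter or an earlier one of the phase, before any other member of $U$ finishes the phase.

By a Chernoff bound, except with probability $e^{-\Omega(k)}$, either this happens in $k$ phases or $U$ becomes empty. A process that loses every splitter belongs to $U$ in every phase, and winners in different phases are distinct.
\end{proof}

Runners join at times that depend on the execution. We handle this by restarting Theorem~\ref{thm:lean}, as Aspnes does for non-random failures.

\begin{lemma}
\label{lem:runners}
Except with probability $2me^{-k}$, no runner passes round $O(mk\log(m+1))$ of \lean\ while there have been at most $m$ runners.
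\end{lemma}
\begin{proof}
During this period there are at most $2m$ moments at which a runner joins or crashes. At each one, condition on the past and on the delays in progress, and consider the continuation with no further joins or crashes. By Theorem~\ref{thm:lean}, except with probability $e^{-k}$, the largest round number grows by $O(k\log(m+1))$ in this continuation. The real execution agrees with it until the next such moment.
\end{proof}

\subsection{When \alg\ Ends}

\begin{lemma}
\label{lem:unbounded}
With unbounded noise, any given process $p$ takes $O(k^5)$ steps, except with probability $e^{-\Omega(k)}$.
\end{lemma}
\begin{proof}
Take $R_0$ from Lemma~\ref{lem:small}. A process runs $R_0$ splitters within its first $O(k^2)$ steps, and any ticket it receives during those steps has rank $O(k^2)$. Choose $g=O(k^2)$ to be at least all these ranks and at least $2C_0k+1$. Call a ticket \emph{good} if its rank is at most $g$, and put $B=g^2+k^4=\Theta(k^4)$.

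If $h>1/(2B)$, then $p$ crashes within $kB$ steps except with probability $e^{-k/2}$. So assume $h\le1/(2B)$. In what follows we discard a constant number of events, each of probability $e^{-\Omega(k)}$.

Let $t^*$ be the first time at which $k$ distinct processes hold good tickets. Let $t_0$ be the smaller of $t^*$ and the first time at which at least $e^{C_0k}$ processes have started. Either time may be infinite. Lemma~\ref{lem:large} gives
\begin{equation}
\label{eq:tstar}
t^*\le t_0+C_0k .
\end{equation}
Apply Lemma~\ref{lem:small} to the processes that start before the population reaches $e^{C_0k}$. It shows that no process loses all of the first $R_0$ splitters before time $t_0$. Hence, before time $t_0$, a process receives a good ticket within its first $O(k^2)$ steps, and every ticket holder has a good ticket. In particular, fewer than $k$ processes hold tickets before time $t_0$.

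Since $F$ may have no mean, we measure time by a median. Let $H$ be a median of the sum of $B$ noise terms, and put $H'=H+BM+C_0k$. With probability at least $1/2$, the noise in $B$ steps is at least $H$. By (\ref{eq:fast}), with probability at least $1/2$, a further $O(B)$ steps take more than time $BM+C_0k$. So there is $B'=O(B)$ such that, for every integer $j\geq 0$,
\begin{equation}
\label{eq:median}
\Pr[\text{$jB'$ fresh delays sum to at most $H'$}]\le(3/4)^j .
\end{equation}

We use this first to count runners. The probability that some ticket of rank $i\ge\sqrt{kB'}$ has a wait lasting at most time $H'$ is at most
\[
\sum_{i\ge\sqrt{kB'}}(3/4)^{\lfloor i^2/B'\rfloor}=O\bigl(\sqrt{B'}\,(3/4)^k\bigr)=e^{-\Omega(k)} .
\]
Thus there are at most $k+\sqrt{kB'}=O(k^{5/2})$ runners up to time $t_0+H'$. By Lemma~\ref{lem:runners}, none of them passes round $O(k^{7/2}\log k)$ by then, so none spends $k^4$ steps as a runner without writing $D$. Consequently, if any process takes $B$ steps after receiving a good ticket, and does so by time $t_0+H'$, then it has written $D$.

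It follows that $p$ takes at most $O(k^2)+B$ steps before time $t_0$ while $D$ is empty. If $t_0$ is infinite, we are done. Otherwise consider the first $k$ processes to receive good tickets. Independently, each takes its next $B$ steps within time $H+BM$ with probability at least $\frac12(1-h)^B\ge\frac14$. So one of them does, except with probability $(3/4)^k$. By (\ref{eq:tstar}), $D$ is then written by time $t_0+H'$. Finally, by (\ref{eq:median}), $p$ takes at most $kB'+1=O(k^5)$ steps in $[t_0,t_0+H']$, except with probability $(3/4)^k$.
\end{proof}

With bounded noise we rely on a single election, which a crash can block. We will show that this has probability $O(h)$. That is enough, because a process takes only $O(1/h)$ further steps in expectation before it crashes too.

\begin{lemma}
\label{lem:bounded}
With bounded noise, any given process $p$ takes $O(1)$ steps in expectation. If also $h=0$, it takes $O(k^4)$ steps except with probability $e^{-\Omega(k)}$.
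\end{lemma}
\begin{proof}
We may assume that $h$ is below a small constant, since otherwise $p$ crashes after $O(1)$ expected steps. Let the first process start at time $0$, and consider the last-writer election. Every finite delay is bounded by a constant. So, unless the first process crashes, $\reg{last}$ becomes nonempty in constant time, and all writes to it are over by a constant time $t_1$. Let $q$ be the last writer, and let $R$ be the top level at time $t_1$. Then $q$ never fails its test, and every test by another player after time $t_1$ fails.

\emph{Crashes of claimants.} Fix $x>0$ with $\eta=\Pr[X>x]>0$. For a level $r\le R$, consider the $O(1)$ delays of its claimant between the claim and the end of that iteration. Call such a delay \emph{critical} if, were it infinite, level $r+1$ would still not be open $x$ time units after the delay begins. Whether a delay is critical does not depend on that delay itself.

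If a critical delay at level $r$ exceeds $x$, then $r$ is the top level for a period of length $x$. These periods are disjoint for different levels, and they lie in $[0,t_1]$ when $r<R$. So only $O(1)$ critical delays exceed $x$. Each critical delay does so with probability at least $\eta$, and hence the expected number of critical delays is $O(1)$. The probability of a crash in a critical delay is therefore $O(h)$. If there is no such crash, a claim on level $R$ is settled in constant time.

Call a crash \emph{fatal} if it occurs in a critical delay, or if it is a crash of the first process, of $q$, or of the holder of ticket $1$.

\emph{Progress.} We claim that there are constants $c,C>0$ such that, for $k\le c/h$,
\begin{equation}
\label{eq:progress}
\Pr[\text{by time $Ck^4$, $D$ is empty and no fatal crash has occurred}]\le e^{-\Omega(k)} .
\end{equation}
Apply Lemma~\ref{lem:help} with $\epsilon=e^{-k}$. Level $r+1$ opens only after some helper has executed task $r$, so part (a) gives $R\le\Lambda+O(k)$. Without fatal crashes, every interval of a sufficiently large constant length after $t_1$ is a push, until some player is elected. Ten applications of part (b) then give ten pushes alternating with ten sweeps by time $O(k)$. By Lemma~\ref{lem:elect}, ticket $1$ has been issued by then.

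Its holder takes its next $k^4$ steps by time $O(k^4)$. By (\ref{eq:fast}) and a union bound over ranks, except with probability $e^{-k}$, only tickets of rank $O(k^2)$ have finished their waits by that time. By Lemma~\ref{lem:runners}, no runner has passed round $O(k^3\log k)$. So the holder has written $D$. This proves (\ref{eq:progress}). Together with (\ref{eq:fast}), it gives the assertion for $h=0$.

\emph{Expectation.} Let $\tau$ be the earliest of three times: when $D$ is written, $t_1+x$ time units after the first fatal crash, and $C\lfloor c/h\rfloor^4$ (infinite if $h=0$). The lag makes $\tau$ a stopping time, because a crash can be recognized as fatal by then. By (\ref{eq:progress}), $\E[\tau]=O(1)$.

By Wald's identity, a fixed process begins $O(1)$ delays before $\tau$ in expectation, and so does a process counted from a stopping time at which it is singled out. This covers $p$, the first process, the holder of ticket $1$, and $q$ after time $t_1$. The identity of $q$ does not depend on the delays that follow its write to $\reg{last}$, so $q$ also begins $O(1)$ delays in expectation between that write and $t_1$. Each delay is a crash with probability $h$.

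Hence a fatal crash occurs before $\tau$ with probability $O(h)$. By (\ref{eq:progress}), the third time is reached with $D$ empty and no fatal crash with probability $e^{-\Omega(1/h)}=O(h)$. So $D$ is empty at time $\tau$ with probability $O(h)$. Given the past at that time, $p$ takes $O(1/h)$ more steps in expectation before it crashes. Its total expected number of steps is $O(1)$.
\end{proof}

Combining Lemmas~\ref{lem:safe}, \ref{lem:unbounded} and~\ref{lem:bounded}, and summing the tail bound in the unbounded case, gives our result.

\begin{theorem}
\label{thm:main}
The deterministic algorithm \alg\ satisfies agreement and validity under every schedule. For all $F_{\rm read}$, $F_{\rm write}$ and $M$ there is a constant $C$ with the following property. For every $n$, every failure probability $h$, and every choice of inputs, starting times and delays, each process performs at most $C$ operations in expectation before it decides or crashes. If the noise is unbounded or $h=0$, then a given process performs more than $K$ operations with probability $O(\exp(-\Omega(K^{1/5})))$, uniformly in $n$.
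\end{theorem}

\section{Conclusions, Extensions, and Future Work}
\label{sec:concl}

The expected individual cost of deterministic binary consensus under noisy scheduling is $\Theta(1)$, and the expected total cost is $\Theta(n)$. The logarithm in the analysis of \lean\ belongs to that algorithm and not to the model. Our algorithm is not a practical replacement for it, and several questions remain.

\paragraph*{Anonymity and space.} We use identifiers, unboundedly many registers, and registers that hold integers. In contrast, \lean\ is anonymous, uses single bits, and can be cut off to use bounded space. We do not know whether constant time is possible under any of these restrictions.

\paragraph*{Non-random failures.} Theorem~\ref{thm:main} covers the random failures of the original model. It says nothing about an adversary that chooses whom to crash, and such an adversary could target the few ticket holders. Aspnes's conjecture that \lean\ takes $O(\log n)$ time with such failures is not addressed here.

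\paragraph*{Coins without noise.} Our helpers are useful only because the adversary's delays are bounded, so the proof gives nothing against a general oblivious adversary. It would be interesting to know whether randomized consensus from registers can take constant expected time in that model.

\end{document}
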